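# On Typed Macro Translations between Effect Handlers, Monadic Reflection, and Delimited Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effect handlers, monadic reflection, and delimited control can macro-express one another when types are ignored. For their simply typed versions, Forster, Kammar, Lindley, and Pretnar decided three of the six directions and conjectured that no typeability-preserving macro translation exists in the other three. We prove all three conjectures, even for targets with recursive types. We then allow a separate translation for each monad. Among the nondegenerate monads definable in the pure core language, handlers express exactly the strictly positive ones, while delimited control expresses no strictly positive monad larger than the identity. Our correctness proof for the strictly positive case uses Kura's observation that a model of handlers needs only a map from handlers to Eilenberg–Moore algebras, and not a free monad.

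## 1 Introduction

Macro expressibility [4] is a standard criterion for comparing control constructs. One construct expresses another if each use of the latter can be replaced by a fixed piece of code, leaving the rest of the program unchanged. In a typed language, the result must also type-check.

Forster, Kammar, Lindley, and Pretnar [6] applied this criterion to three extensions of one core calculus: EFF, with effect handlers; MON, with monadic reflection; and DEL, with the delimited control operators shift₀ and dollar. They gave untyped translations in all six directions. With types, they gave a translation from DEL to MON, excluded both translations out of EFF, and conjectured that the remaining three do not exist. Later work obtained typed translations by adding polymorphism [7, 12], but to our knowledge the conjectures have remained open. We complete the table of typeability-preserving translations.

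| from \ to | EFF | MON | DEL |
|---|---|---|---|
| EFF | | no [6] | no [6] |
| MON | **no (Theorem 5.3)** | | **no (Theorem 5.3)** |
| DEL | **no (Theorem 5.2)** | yes [6] | |

There are two obstacles. First, the known argument uses the fact that types of MON denote finite sets, which fails for EFF. Second, a translation that preserves typeability comes with no translation of types. It may type each program, and each use of a macro, in an unrelated way.

We remove the second obstacle by comparing several typings of one macro inside one program. Replacing their differences by a type variable α gives a generic typing of the macro. It remains to determine what a generic macro can do.

For this we use logical predicates on denotational models. Kura [10] showed that interpreting handlers requires only a family of monads T_S, indexed by semantic signatures, and a map

handle : {handlers for S on Y} → {Eilenberg–Moore algebras T_S Y → Y}

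that respects the operations. The monads need not be free. In particular, they may be given in continuation-passing style (CPS), by quantifying over all handlers. Our predicates, which resemble this CPS formula, cover handlers and shift₀ together and limit the values a generic macro can return. Using Kura's notion of model, we also prove a translation correct by taking the reflected monad itself as a non-free model of the target.

The paper makes three contributions.

- We prove the three conjectures of [6], assuming only that translations preserve the results of Boolean programs.
- We show that these results persist when the target has recursive types, and hence general recursion.
- We characterize the nondegenerate pure monads that handlers express one at a time. We also show that typed delimited control expresses none of state, exceptions, and reader.

Section 2 fixes notation, and Section 3 recalls the calculi. Section 4 defines models and predicates. Section 5 proves the conjectures, and Section 6 treats a fixed monad. Sections 7 and 8 discuss related and future work. The appendix contains the proofs not given in the text.

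## 2 Preliminaries

**Monads and algebras.** All monads are on **Set**. For an Eilenberg–Moore algebra a : TY → Y, an element t ∈ TX, and a map g : X → Y, write t ▷_a g = a(Tg(t)). We omit a when it is clear. On a free algebra, ▷ is the monadic bind. The algebra laws give

η(x) ▷_a g = g(x),  (t ▷ k) ▷_a g = t ▷_a λx. (k(x) ▷_a g).  (1)

**Signatures and handlers.** A *semantic signature* S is a finite family of pairs of sets (A_op, B_op). A *handler* for S on a set Y is a family h of maps h_op : A_op × (B_op → Y) → Y. The free monad on S sends X to the set of well-founded trees whose leaves are elements of X and whose other nodes carry an operation op, a parameter in A_op, and B_op-many children. A childless operation node does not count as a leaf.

**Continuation monads.** The monad X ↦ (X → Y) → Y has an algebra ev on Y, given by ev(t) = t(id). It satisfies t ▷_ev g = t(g).

## 3 Three Calculi for User-Defined Effects

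The calculi are those of [6], with minor changes of notation.

### 3.1 Types and Terms

The *core* is call-by-push-value with effect annotations. Its only effect is ∅.

```
V, W ::= x | () | (V, W) | inj_ℓ V | {M}
M, N ::= return V | x ← M; N | V! | λx. M | M V | ⟨M, N⟩ | prj_i M
       | case V of (x, y) → M | case V of {inj_ℓ x → M_ℓ}_ℓ
A, B ::= α | 1 | A × B | {ℓ : A_ℓ}_ℓ | U_E C
C, D ::= F A | A → C | C & D
```

Terms carry no type annotations. The judgements are Γ ⊢ V : A and Γ ⊢_E M : C. The core rules are the usual ones, with one effect E shared by all computations in a rule. A thunk {M} has type U_E C if M has type C at effect E, and a value of this type can be forced only at effect E. A variant type has a finite, possibly empty, set of labels, and a case has exactly one branch per label. There is no subtyping.

We write Bool = {true : 1, false : 1}, with the evident `true`, `false`, and `if`. We abbreviate U_∅ to U, and `_ ← M; N` to `M; N`.

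**EFF.** Effects are finite signatures {op : A_op → B_op}, with ∅ the empty signature. A handler H has a clause `return x ↦ N` and clauses `op p k ↦ N_op`.

- If (op : A → B) ∈ E and Γ ⊢ V : A, then Γ ⊢_E op V : F B.
- Suppose Γ ⊢_E M : F A and H has clauses for exactly the operations of E. Suppose also that Γ, x : A ⊢_E′ N : C, and that Γ, p : A_op, k : U_E′(B_op → C) ⊢_E′ N_op : C for each op. Then Γ ⊢_E′ handle M with H : C.

**DEL.** Effects are stacks E ::= ∅ | (E, C).

- If Γ, k : U_E(A → C) ⊢_E M : C, then Γ ⊢_(E,C) shift k. M : F A.
- If Γ ⊢_(E,C) M : F A and Γ, x : A ⊢_E N : C, then Γ ⊢_E ⟨M | x. N⟩ : C.

**MON.** A *pure monad* T consists of a core type C[α], its *carrier*, with no type variable other than α, and core terms

x : α ⊢_∅ N_u : C[α],  y : U C[α], f : U(α → C[β]) ⊢_∅ N_b : C[β].

Their set-theoretic denotations must satisfy the monad laws. We also write T for the resulting monad and for the corresponding effect.

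- If Γ ⊢_∅ N : C[A], then Γ ⊢_T reflect N : F A.
- If Γ ⊢_T N : F A, then Γ ⊢_∅ reify_T N : C[A].

The full calculus also allows layers of monads. We use only the fragment above, so our negative results apply to the full calculus too. MON_T denotes the fragment whose only effects are ∅ and T.

### 3.2 Operational Semantics

The *basic frames* are `x ← []; N`, `[] V`, and `prj_i []`. Let K range over compositions of basic frames. Reduction ⇝ applies the core β-rules and the following rules, under basic frames and the delimiters `handle [] with H`, `⟨[] | x. N⟩`, and `reify_T []`.

```
handle (return V) with H ⇝ N[V/x]
handle K[op V] with H    ⇝ N_op[V/p, {λy. handle K[return y] with H}/k]
⟨return V | x. N⟩        ⇝ N[V/x]
⟨K[shift k. M] | x. N⟩   ⇝ M[{λy. ⟨K[return y] | x. N⟩}/k]
reify_T (return V)       ⇝ N_u[V/x]
reify_T K[reflect N]     ⇝ N_b[{N}/y, {λx. reify_T K[return x]}/f]
```

A *program* is a closed term with ⊢_∅ M : F Bool. We use two results of [6], valid in each calculus: reduction preserves typing, and every program reduces to `return true` or `return false`.

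### 3.3 Macro Translations

**Definition 3.1.** A *macro translation* ⌈−⌉ is homomorphic on core constructs and replaces each other construct by a fixed *template*. A template is a closed target term with holes for the translations of the construct's subterms.

Holes may be repeated or omitted. The template for reify_T may depend arbitrarily on T. If the construct binds a variable k in a subterm M, then each hole for M specifies a value W and is filled by ⌈M⌉[W/k]. No other variables are captured.

**Definition 3.2.** A macro translation is *correct* if M ⇝* return V implies ⌈M⌉ ⇝* return V for every program M. It *preserves typeability* if the translation of every program has some type at some effect.

The negative results of [6] concern translations that turn reduction steps into contextual equivalences. If programs go to programs, as Felleisen [4] requires, that condition implies correctness in our sense.

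## 4 Denotational Semantics

### 4.1 Models and Interpretations

The following is Kura's notion of model [10], specialized to **Set**. As in his treatment of effect theories, handle need not be defined on every handler.

**Definition 4.1.** A *handler model* gives the following for each semantic signature S:

- a monad T_S;
- maps op_S : A_op → T_S B_op;
- for each set Y, a partial map handle from handlers on Y to Eilenberg–Moore T_S-algebras on Y.

Whenever handle(h) is defined, we require

op_S(p) ▷_handle(h) g = h_op(p, g).  (2)

For the empty signature, T_S is the identity monad and handle is total.

In the *free model*, T_S is the free monad and handle(h) folds h over a tree. We use the free model except in Section 6.3.

Fix a set for each type variable. An effect E denotes a monad T_E. The effect ∅ denotes the identity monad. A signature denotes T_S, where S interprets its types. A stack (E, C) denotes the continuation monad whose answer set is the denotation of C at E. A pure monad denotes itself.

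Value types denote sets, and computation types at E denote T_E-algebras. The type F A denotes the free algebra on ⟦A⟧, functions and pairs carry the pointwise structure, and U_E takes the underlying set. Core derivations are interpreted as usual, with ⟦x ← M; N⟧ = ⟦M⟧ ▷ λx. ⟦N⟧. Omitting environments, the other clauses are:

```
⟦op V⟧       = op_S(⟦V⟧)    ⟦handle M with H⟧ = ⟦M⟧ ▷_handle(h) λx. ⟦N⟧
⟦shift k. M⟧ = λk. ⟦M⟧      ⟦⟨M | x. N⟩⟧      = ⟦M⟧ ▷_ev λx. ⟦N⟧
⟦reflect N⟧  = ⟦N⟧          ⟦reify_T N⟧       = ⟦N⟧
```

Here h_op(p, k) = ⟦N_op⟧. A derivation has an interpretation if each of its handlers, in each environment, lies in the domain of handle.

**Theorem 4.2 (soundness).** If a derivation of ⊢_E M : C has an interpretation and M ⇝ N, then some derivation of ⊢_E N : C has the same interpretation. ∎

### 4.2 Predicates in Continuation-Passing Style

Consider EFF or DEL with a single type variable α. Let α denote X, and fix P ⊆ X. We define a subset ⟦A⟧^P or ⟦C⟧^P of the denotation of each type.

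The predicate at α is P, and the predicate at 1 is everything. Products, variants, and & are treated componentwise. The type U_E C has the predicate of C at effect E. A function is in ⟦A → C⟧^P if it maps ⟦A⟧^P into ⟦C⟧^P.

For F A, our definition resembles Kura's CPS monad ∀β. (X → β) → H_S[β] → β, where H_S[β] is the type of handlers on β. Our quantifier ranges over predicates.

**Definition 4.3.** A *test* for E is a T_E-algebra (Y, a) with a subset Q ⊆ Y, of the following form.

- If E is ∅ or a signature, then a = handle(h). We require h_op(p, g) ∈ Q whenever p ∈ ⟦A_op⟧^P and g(⟦B_op⟧^P) ⊆ Q.
- If E = (E′, C), the only test is (⟦C⟧, ev) with Q = ⟦C⟧^P.

For a subset Z of a set Z′, define

T_E^P(Z) = { t ∈ T_E Z′ | t ▷_a g ∈ Q for all tests (Y, a, Q) and all g with g(Z) ⊆ Q }.

The predicate of F A at effect E is T_E^P(⟦A⟧^P).

**Proposition 4.4.** The denotation of a well-typed term maps environments that satisfy their predicates into the predicate of its type. ∎

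Call a type or effect *α-free* if α does not occur in it.

**Lemma 4.5.** Let E be α-free.

1. The predicate of an α-free value type, or of an α-free computation type at E, is its whole denotation.
2. If E is a signature, T_E^P(Z) consists of the trees whose leaves all lie in Z. In particular, T_∅^P(Z) = Z.
3. If E is a nonempty stack, T_E^P(Z) = T_E Z′.

*Proof.* We use simultaneous induction on types and effects, so the types inside E have total predicates.

For (2), a tree with leaves in Z passes every test, by induction on the tree. Conversely, take the test whose carrier is the set of trees, whose handler consists of the node constructors, and whose Q is the set of trees with leaves in Z. It is a test because each ⟦B_op⟧^P is total. Now take g = η.

For (3), the only test has Q = Y. For (1), the case F A follows from (2) and (3), and the other cases are immediate. ∎

## 5 Nonexistence of Typed Translations

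### 5.1 Comparing Typings

Fix a product type A₁, a variant type A₂, and n ≥ 2. Let α be fresh for all types under consideration. For an n-tuple **X** = (X₁, …, Xₙ) of value types, computation types, or effects, define gen(**X**) by the first applicable clause.

1. If (X₁, X₂) = (A₁, A₂), the result is α.
2. If all Xᵢ have the same outermost constructor among ×, U, F, →, &, and stack extension, keep that constructor and apply gen to the tuples of corresponding arguments.
3. If all Xᵢ are variants, or all are signatures, keep the labels of X₁. At a label present in every Xᵢ, apply gen to the corresponding types. At other labels, keep the types from X₁.
4. Otherwise, the result is X₁.

Induction on X₁ gives

gen(**X**)[A₁/α] = X₁,  and gen(**X**) = X₁ if X₁ = X₂.  (3)

We extend gen pointwise to contexts with the same variables.

**Lemma 5.1.** In EFF or DEL, suppose Γᵢ ⊢_Eᵢ M : Cᵢ for i = 1, …, n, where the Γᵢ have the same variables. Then gen(**Γ**) ⊢_gen(**E**) M : gen(**C**). The same holds for values.

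*Proof.* We use induction on the term. Each term former has one typing rule, so the n derivations end with instances of the same rule. We check that applying gen to these instances gives another instance.

A metavariable repeated in the rule gives the same tuple at each occurrence, and hence the same result. Where the rule displays a constructor, all n instances have that constructor. Clause 1 does not apply there, because A₁ and A₂ have different constructors. So gen commutes with every displayed constructor.

It remains to check the conditions on labels. The rules for inj_ℓ V and op V require one label to be present. It is present in all n instances, so clause 3 keeps it and acts on its types componentwise. The rules for case and handle require exactly the labels written in the term. All instances then have the same labels, and clause 3 acts componentwise on each. ∎

The programs below end with the following code, for b ∈ {true, false}.

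```
out(b) = if b then return true else return false
end(b) = case x₁ of (y, z) → if x₂ then out(b) else out(b)
```

Any typing of end(b) gives x₁ a product type and x₂ a variant type. Moreover, out(true) and out(false) have the same types and effects, so they can be exchanged in any derivation.

### 5.2 From Delimited Control to Handlers

**Theorem 5.2.** There is no correct, typeability-preserving macro translation from DEL to EFF.

*Proof.* The following DEL program P(b) reduces to `return b`.

```
c₁ ← return {λk. k! ((), ())};
c₂ ← return {λk. k! true};
_  ← return {λk₁. λk₂. if true then c₁! k₁ else c₂! k₂};
⟨ x₁ ← (shift k. c₁! k); x₂ ← (shift k. c₂! k); end(b) | r. return r ⟩
```

Suppose there is such a translation. Fix a derivation for ⌈P(true)⌉, replacing any type variables by 1. Changing only the subderivations for out(b) gives a derivation for ⌈P(false)⌉.

The first three lines are core code, so the translation leaves them unchanged. The third line forces cᵢ : U_E′(Bᵢ → D), with the same E′ and D for i = 1, 2.

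Write R(c) = ⌈shift k. c! k⌉. The translated program contains some number of copies of

x₁ ← R(c₁); x₂ ← R(c₂); end(b).  (4)

Consider one copy, and let E be its effect. Then cᵢ : U_E′(Bᵢ → D) ⊢_E R(cᵢ) : F Aᵢ, where A₁ is a product and A₂ is a variant. These are two typings of R(c). By Lemma 5.1 and (3),

c : U_E′(B → D) ⊢_E R(c) : F α,  (5)

where B[A₁/α] = B₁, and E, E′, and D are α-free. Replace the subderivation for R(c₁) by the instance α := A₁ of (5). Do this in every copy and in both derivations.

Now take X = ⟦A₁⟧ and the empty predicate at α. By Lemma 4.5(1), the predicate of D at E′ is total, so every value of c satisfies its predicate. By Proposition 4.4 and Lemma 4.5(2), R(c) denotes a tree without leaves. Binding such a tree does not depend on the continuation. Thus the denotation of (4) is independent of b.

It follows that ⌈P(true)⌉ and ⌈P(false)⌉ have the same denotation. By correctness and Theorem 4.2, they denote the distinct leaves true and false, a contradiction. ∎

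### 5.3 From Monadic Reflection

Here a third typing removes α from the type of the argument altogether, and type preservation suffices.

**Theorem 5.3.** There is no correct, typeability-preserving macro translation from MON to EFF, or from MON to DEL.

*Proof.* Suppose there is one, and write R(n) = ⌈reflect (n!)⌉. Let Id be the identity monad, with carrier F α. Let Rd be the reader monad with carrier 1 → F α.

First consider the following program, which reduces to `return b`.

```
n₃ ← return {λs. return b};
(reify_Rd (x ← reflect (n₃!); return x)) ()
```

The template for reify_Rd has a hole, since otherwise the translated result would not depend on b. Hence the target has a typing of the form

n₃ : U_E₃′(B₃ → D) ⊢_E₃ R(n₃) : F A₃.  (6)

Next consider the following program P(b), which also reduces to `return b`.

```
n₁ ← return {return ((), ())};
n₂ ← return {return true};
_  ← return {n₁!; n₂!};
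reify_Id (x₁ ← reflect (n₁!); x₂ ← reflect (n₂!); end(b))
```

Fix a derivation for ⌈P(true)⌉. The first three lines force nᵢ : U_E′ F Bᵢ, with a common E′. In each copy of the reified body, R(n₁) and R(n₂) have a common effect E and types F A₁ and F A₂, where A₁ is a product and A₂ is a variant.

Apply Lemma 5.1 to these two typings and (6). Clause 4 gives gen(F B₁, F B₂, B₃ → D) = F B₁. By (3), the two effects are unchanged. Therefore

n₁ : U_E′ F B₁ ⊢_E R(n₁) : F α.

Mark the sequencing `x₁ ← R(n₁); …` in every copy, and replace its body by out(true). The resulting term M is typeable with x₁ : α at every mark. Reduction preserves typing, and the residuals of a sequencing keep the type of its bound variable. No closed value has type α. So no marked sequencing is contracted during the evaluation of M.

The terms M, ⌈P(true)⌉, and ⌈P(false)⌉ differ only in the bodies of marked sequencings. Reduction does not inspect such a body until the sequencing is contracted. Hence the three terms reduce in lockstep and cannot return different Booleans. This contradicts correctness. ∎

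### 5.4 Adding Recursive Types

Allow target types and effects to be infinite trees, keeping the same typing rules. This includes equi-recursive types and recursive signatures, and it makes fixed-point combinators typeable.

**Theorem 5.4.** Theorems 5.2 and 5.3 hold for these extended targets. ∎

The proof, in Appendix B, replaces the empty predicate by a syntactic counterpart.

## 6 Translations for a Fixed Monad

Theorem 5.3 exploits the fact that `reflect` does not mention its monad. We now remove this restriction by choosing both templates separately for each monad.

**Definition 6.1.** A calculus *expresses* a pure monad T if there is a correct macro translation from MON_T to that calculus which sends programs to programs.

A position in a type is *strictly positive* if it is not inside the domain of an arrow. A pure monad with carrier C is *nondegenerate* if:

- C contains no empty variant; and
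- for every subexpression A → D of C with α in A, the type D contains, at a strictly positive position, either α or a variant with at least two labels.

Given the first condition, the second excludes only function types with a one-element codomain.

**Theorem 6.2.** Let T be a nondegenerate pure monad with carrier C.

1. EFF expresses T if and only if every occurrence of α in C is strictly positive.
2. If some occurrence of α in C is strictly positive, and |TX| > |X| for some finite nonempty X, then DEL does not express T.

We first show that any translation makes T a generic retract of some target monad T_E. The predicates of Section 4.2 then give the negative statements. A non-free handler model gives the positive one.

### 6.1 Extracting a Retraction

**Lemma 6.3.** Let B be a closed core value type without empty variants. Then ⟦B⟧ is finite and nonempty, each of its elements is denoted by a closed core value, and its equality test is definable in the core. ∎

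We also need core code that forces a value to have a given type. Let z be a variable of type U F 1. For each closed core type A, define:

```
pin_1(V)          = if true then return V else return ()
pin_(A×B)(V)      = case V of (x, y) → (pin_A(x); pin_B(y))
pin_{ℓ:A_ℓ}(V)    = case V of {inj_ℓ x → pin_(A_ℓ)(x)}_ℓ
pin_(U F A)(V)    = z!; x ← V!; pin_A(x)
pin_(U(A→D))(V)   = return {λx. pin_A(x); pin_(U D)({V! x})}; return ()
pin_(U(D₁&D₂))(V) = v ← return V;
                    pin_(U D₁)({prj₁ v!}); pin_(U D₂)({prj₂ v!})
```

If V : A, then pin_A(V) has type F 1 at effect ∅. Conversely, in any target typing of pin_A(V) with z : U F 1, the unique occurrence of V has type A. Both facts follow by induction on A. In the fourth clause, z! forces the effect to be ∅.

**Proposition 6.4.** Suppose that EFF or DEL expresses a nondegenerate T. Then there are a closed effect E and typings

r : U C[α] ⊢_E ⌈reflect (r!)⌉ : F α,  n : U_E F α ⊢_∅ ⌈reify_T (n!)⌉ : C[α].

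For every finite nonempty X, their denotations ρ : TX → T_E X and κ : T_E X → TX satisfy

κ ∘ T_E f ∘ ρ = Tf  for all f : X → X.  (7)

*Proof.* Let A₁ = 1 × 1 and A₂ = Bool, and write pinᵢ for the pin of U C[Aᵢ]. The following is a MON_T program, with rᵢ : U C[Aᵢ] and nᵢ : U_T F Aᵢ.

```
z ← return {return ()}; z!;
_ ← return {λr₁. λr₂. λn₁. λn₂.
      pin₁(r₁); pin₁({reify_T (n₁!)});
      pin₂(r₂); pin₂({reify_T (n₂!)});
      return { x₁ ← (if true then n₁! else reflect (r₁!));
               x₂ ← (if true then n₂! else reflect (r₂!));
               return {pin_A₁(x₁); pin_A₂(x₂)} } };
return true
```

Type its translation at effect ∅, replacing any type variables by 1. Then z : U F 1. The pins force rᵢ : U C[Aᵢ] and xᵢ : Aᵢ, and they force ⌈reify_T (nᵢ!)⌉ to have type C[Aᵢ] at ∅. The two conditionals share an effect E. So nᵢ : U_E F Aᵢ, and ⌈reflect (rᵢ!)⌉ has type F Aᵢ at E.

Induction on C gives gen(C[A₁], C[A₂]) = C[α]. Lemma 5.1 now gives the two typings.

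For (7), identify X with the denotation of an enumeration type. Take c ∈ TX and o : TX → ⟦Bool⟧, denoted by closed values V_c and V_o (Lemma 6.3). Let N_f be the case analysis on x that returns f(x). The program

```
r ← return V_c;
n ← return {x ← reflect (r!); N_f};
V_o! {reify_T (n!)}
```

denotes o(Tf(c)). Its translation, typed using instances of the two generic typings, denotes o(κ(T_E f(ρ(c)))). By termination, correctness, and soundness, these Booleans are equal. Since c and o were arbitrary, (7) follows. ∎

### 6.2 The Negative Statements

**Lemma 6.5.** Let C be a nondegenerate carrier, let X be finite, and let P ⊆ X have two elements.

1. If α has a strictly positive occurrence in C and P ≠ X, then ⟦C⟧^P ≠ ⟦C⟧.
2. If α occurs in the domain of an arrow in C, then |⟦C⟧^P| ≥ |X|.

*Proof.* All effects in C are ∅, so U and F change neither denotations nor predicates. By induction, every subexpression has a nonempty predicate; for arrows, use constant functions.

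If B′ occurs strictly positively in a subexpression B, there is an injection ⟦B′⟧ → ⟦B⟧ that preserves and reflects the predicates. It is a composite of variant injections, pairings with fixed elements of predicates, and maps sending an element to a constant function. Taking B′ = α proves (1).

Consider a subexpression A → D with α in A. Nondegeneracy and the injection give |⟦D⟧^P| ≥ 2. Every function from ⟦A⟧ to ⟦D⟧^P lies in ⟦A → D⟧^P. Hence

|⟦A → D⟧^P| ≥ 2^|⟦A⟧| ≥ |⟦A⟧|.  (8)

We claim that |⟦B⟧| ≥ |X| for every subexpression B containing α. For a strictly positive occurrence, this follows from the injection. Otherwise, α occurs in the domain A of an arrow at a strictly positive position of B. The induction hypothesis for A, together with (8) and the injection, then gives the stronger bound |⟦B⟧^P| ≥ |X|. Taking B = C in this last case proves (2). ∎

*Proof of necessity in Theorem 6.2(1).* Take E, ρ, and κ from Proposition 6.4. Let P ⊆ X have two elements, and let f : X → X fix P and have image P.

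Let c ∈ ⟦C⟧^P. By Proposition 4.4 and Lemma 4.5(2), the leaves of ρ(c) lie in P. So T_E f(ρ(c)) = ρ(c). Applying (7) to f and to the identity gives Tf(c) = c. Since f factors through P, the element c is in the image of TP → TX.

Thus |⟦C⟧^P| ≤ |TP|, a finite bound independent of X. By Lemma 6.5(2), α occurs in no domain. ∎

*Proof of Theorem 6.2(2).* Suppose DEL expresses T, and take E, ρ, and κ from Proposition 6.4. By (7), κ is surjective for every finite nonempty X.

If E = ∅, this gives |TX| ≤ |X|, contrary to assumption. Otherwise, take |X| = 3 and |P| = 2. By Lemma 4.5(3), every element of T_E X satisfies the predicate of F α. By Proposition 4.4, the image of κ lies in ⟦C⟧^P. This contradicts Lemma 6.5(1). ∎

### 6.3 A Non-Free Model for Strictly Positive Monads

Suppose every occurrence of α in C is strictly positive. Write [n] for the enumeration type with n labels, and for its denotation.

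**Lemma 6.6.** There are finitely many *shapes* s, with arities n_s, and closed core terms

dec : U C → F Π,  enc : Π → C,  where Π = {s : α^(n_s)}_s,

that denote mutually inverse maps for every set X. Put g_s = enc(s, id) ∈ T[n_s]. Then

Tx(g_s) = enc(s, x)  for all x : [n_s] → X.  (9) ∎

*Proof of sufficiency in Theorem 6.2(1).* Let E = {op_s : 1 → [n_s]}_s, and let G_s be a closed core value denoting g_s. Define:

```
⌈reflect N⌉ = p ← handle (dec {⌈N⌉}) with {return x ↦ return x};
              case p of {inj_s (x₁, …, x_(n_s)) →
                           i ← op_s (); case i of {j → return x_j}_j}_s

⌈reify_T N⌉ = handle ⌈N⌉ with {return x ↦ N_u,
                               op_s p k ↦ N_b[G_s/y, k/f] for each s}
```

Replacing the effect T by E turns source derivations into target derivations. The first handler takes a computation at the empty signature to one at E. In the second handler, N_b is used at α := [n_s]. Thus programs go to programs.

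For correctness, modify the free model at the semantic signature S = ⟦E⟧. Put T_S = T, and let op_s denote g_s. Each T-algebra (Y, a) induces a handler hᵃ, whose clause for op_s is

((), g) ↦ g_s ▷_a g.

By (9), every element of TY has the form Tg(g_s). Hence hᵃ determines a. Define handle(hᵃ) = a, and leave handle undefined on other handlers for S. Equation (2) holds by construction, so this is a handler model.

In this model, the operation clauses of ⌈reify_T N⌉ denote hᵃ for the free algebra a on the result type, and the return clause denotes η. So the interpretation is defined, and

⟦⌈reify_T N⌉⟧ = ⟦⌈N⌉⟧ ▷ η = ⟦⌈N⌉⟧.

If dec sends ⟦⌈N⌉⟧ to (s, x), then (9) gives

⟦⌈reflect N⌉⟧ = g_s ▷ (η ∘ x) = enc(s, x) = ⟦⌈N⌉⟧.

By induction on derivations, the translation preserves denotations. A program and its translation both terminate, so Theorem 4.2 shows that they return the same Boolean. ∎

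**Example 6.7.** We obtain the following answers.

| monad | carrier | EFF | DEL |
|---|---|---|---|
| exceptions | F {ok : α, err : 1} | yes | no |
| reader | Bool → F α | yes | no |
| state | Bool → F(α × Bool) | yes | no |
| continuations | U(α → F Bool) → F Bool | no | yes |
| selection | U(α → F Bool) → F α | no | no |

Only the positive entry for DEL is not an instance of Theorem 6.2. It uses the familiar templates `shift k. ⌈N⌉ k` for reflect and `λk. ⟨⌈N⌉ | x. k! x⟩` for reify. They preserve typing and denotations when the effect T is replaced by (∅, F Bool).

## 7 Related Work

**Macro expressibility.** The closest work is [6], from which we take the calculi, the conjectures, and the standard set-theoretic semantics of EFF and MON. Its negative results use finite denotations, and its authors note that the argument fails with inductive types. Our results in Section 5 concern the other three directions and survive recursive types.

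Piróg, Polesiuk, and Sieczkowski [12] give typed translations between handlers and shift₀ in suitably polymorphic systems. Ikemori, Cong, and Masuhara [7] do so for labeled operators. These positive results do not decide whether simple types suffice. Filinski's implementation of reflection by control operators [5] uses a universal type. Theorem 6.2(2) shows that simply typed DEL has no substitute, even for a single monad such as state. Other separations include those of Riecke and Thielecke [18] for typed exceptions and continuations, and of Kobayashi and Kameyama [9] for untyped one-shot operators.

**Models and predicates.** Interpreting handlers as algebras, and admitting only handlers that respect a theory, goes back to Plotkin and Pretnar [14]. Definition 4.1 is taken from Kura [10], who uses it to study equational completeness and does not consider macro expressibility. Definition 4.3 is a form of ⊤⊤-lifting [8, 11]. Biernacki et al. [3] give an operational biorthogonal relation for handlers. The shapes of Lemma 6.6 are the container representation of strictly positive types [2]. Plotkin and Xie [15] connect handlers with the selection monad by extending the handler construct, whereas Example 6.7 concerns unextended handlers.

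**Typing techniques.** The operation gen is a variant of anti-unification, due to Plotkin [13] and Reynolds [16], adapted to labels and effects. The extra typing rule in Appendix B resembles the protected types of the dependency core calculus [1].

## 8 Conclusions and Future Work

Of the six directions between the simply typed calculi of [6], only the one from DEL to MON admits a correct, typeability-preserving macro translation. For a single nondegenerate pure monad, expressibility by handlers is exactly strict positivity.

Our classification for DEL is partial. It leaves open which monads DEL expresses among those whose carrier has no strictly positive occurrence of α. Targets with subeffecting or first-class polymorphism also remain to be studied, since our comparison of typings relies on syntax-directed rules and equality of types.

## A Proofs for Section 4

*Proof of Theorem 4.2.* By induction on derivations, interpretation commutes with substitution of values and types. Together with (1), this covers the core β-rules and the three return rules.

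Each basic frame denotes an algebra homomorphism. For sequencing this is (1), and for application and projection it holds because the algebras are pointwise. Hence, for M of type F B,

⟦K[M]⟧ = ⟦M⟧ ▷ λy. ⟦K[return y]⟧.

Each delimiter denotes a map t ↦ t ▷_a g. For reify, a is a free algebra and g = η. By (1),

⟦K[M]⟧ ▷_a g = ⟦M⟧ ▷_a r,  where r = λy. (⟦K[return y]⟧ ▷_a g).

The function r is the denotation of the captured continuation. There are three cases.

- If M = op V, the right side is h_op(⟦V⟧, r), by (2).
- If M = shift k. M′, it is ⟦M′⟧ with k bound to r.
- If M = reflect N, it is ⟦N⟧ ▷ r.

In each case this is the denotation of the contractum. The handlers in the contractum are substitution instances of those in the redex, so its interpretation is defined. Compositionality extends the result to evaluation contexts. ∎

*Proof of Proposition 4.4.* We first show two closure properties.

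(a) If z ∈ Z, then η(z) ∈ T_E^P(Z). This is the first equation of (1).

(b) If t ∈ T_E^P(Z) and k(Z) ⊆ ⟦C⟧^P, then t ▷ k ∈ ⟦C⟧^P. We use induction on C. Functions and pairs are pointwise. For C = F A, take a test (Y, a, Q) and a map g with g(⟦A⟧^P) ⊆ Q. Then λz. (k(z) ▷_a g) maps Z into Q. So (t ▷ k) ▷_a g ∈ Q by (1).

Now use induction on the derivation. Return and sequencing follow from (a) and (b). The other core rules follow directly from the definition of the predicates.

- For op V, equation (2) gives op_S(p) ▷_handle(h) g = h_op(p, g). This lies in Q by the condition on tests.
- For handle, the induction hypotheses for the operation clauses say that (⟦C⟧, handle(h), ⟦C⟧^P) is a test. Apply the hypothesis for the handled term to this test and the return clause.
- For shift k. M, the only test requires ⟦M⟧ ∈ ⟦C⟧^P whenever k maps ⟦A⟧^P into ⟦C⟧^P. This is the induction hypothesis.
- For ⟨M | x. N⟩, apply the hypothesis for M to the only test and to λx. ⟦N⟧. ∎

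## B Proof of Theorem 5.4

Read the definition of gen corecursively. Then (3) holds by coinduction. Derivations remain finite, so the proofs of Lemma 5.1 and of type preservation are unchanged. The proof of Theorem 5.3 uses nothing else.

For Theorem 5.2, the argument up to (5) is also unchanged. Define a judgement ⊩ by the rules of EFF together with

> **(Protect)** If E and C are α-free and Γ[A₁/α] ⊢_E M : C, then Γ ⊩_E M : C,

and the analogous rule for values of α-free type. It has the following properties.

1. Substituting A₁ for α in a ⊩-judgement gives a derivable ⊢-judgement. This follows by induction on the derivation.
2. The judgement ⊩ admits weakening and substitution of values. The case (Protect) uses property 1.
3. A pair, injection, thunk, return, abstraction, or computation pair that is typed by ⊩ can be typed by its ordinary last rule. Indeed, the components of an α-free type are α-free, so (Protect) can be moved to the premises.
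4. If ⊩_E K[op V] : C, then E contains some op : A → B such that ⊩ V : A and y : B ⊩_E K[return y] : C. This follows by induction on the derivation. In the case (Protect), A and B are α-free because E is. Use the corresponding fact for ⊢ and reapply (Protect).
5. Reduction of closed terms preserves ⊩. If the last rule is (Protect), use ordinary type preservation. Otherwise, use induction for a step under a frame, and properties 2–4 for a redex.
6. No closed term `return V` has ⊩-type F α. The rule (Protect) applies neither at F α nor at α, and no ordinary rule gives a closed value the type α.

In the derivation of (5), c occurs only in subterms c! W. These have the α-free type D and effect E′. Typing the outermost such subterms by (Protect) gives

c₁ : U_E′(B₁ → D) ⊩_E R(c₁) : F α.

Keep the original, α-free derivation of ⌈P(true)⌉, and mark each sequencing `x₁ ← R(c₁); …`. We maintain the following invariant along the derivations given by ordinary type preservation:

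> If a marked sequencing x ← M; N occurs in context Γ at effect E, then Γ ⊩_E M : F α.

Here each mark uses the type A₁ of the copy it came from. Apart from copying, discarding, and weakening, a reduction step can affect M in three ways.

- It substitutes a value into M. That value has an α-free type, so (Protect) and property 2 apply.
- It reduces M itself. Property 5 applies.
- It captures the marked frame, changing M = K[op V] to K[return y]. Property 4 applies. The type of y agrees with that in the ordinary derivation, since both are determined by E.

By property 6, no marked sequencing is ever contracted. As in Theorem 5.3, ⌈P(true)⌉ and ⌈P(false)⌉ therefore reduce in lockstep and cannot return different Booleans. ∎

## C Proofs for Section 6

*Proof of Lemma 6.3.* We use induction on the size of B. Unit, products, and variants are immediate. The type U F A reduces to A by thunking and forcing. Likewise, U(D₁ & D₂) reduces to U D₁ and U D₂.

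For U(A → D), list closed values denoting all elements of ⟦A⟧. Any function is defined by comparing its argument with each listed value and forcing a value that denotes the required result. Two functions are compared by testing their thunked results on each listed argument. ∎

*Proof of Lemma 6.6.* We show by induction that every value type in which α is strictly positive, and which has no empty variants, is definably isomorphic to a finite sum of powers of α. This is clear for α and 1. Variants flatten, and products distribute over sums. The types U F A and U(D₁ & D₂) reduce to A and U D₁ × U D₂. In U(A → D), the domain A is closed. By Lemma 6.3, tabulation and lookup identify this type with a finite power of U D. Applying the result to U C gives dec and enc.

For (9), we use the abstraction theorem [17] for the core, which is simply typed. It states that, for any relations assigned to type variables, a term maps related environments to related results. Moreover, identity relations at the variables induce identity relations at all types.

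Relate [n_s] to X by the graph of x. The theorem for N_u shows that η(i) is related to η(x(i)) for each i. Apply the theorem to N_b, with the identity on [n_s] at α and the graph of x at β. It shows that g_s = g_s ▷ η is related to g_s ▷ (η ∘ x) = Tx(g_s).

Finally, apply the theorem to dec. It shows that (s, id) is related to dec(Tx(g_s)), so the latter is (s, x). Applying enc gives (9). ∎
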